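\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\bC}{\mathbb C}
\newcommand{\bS}{\mathbb S}
\newcommand{\bP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\fa}{\mathfrak a}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Optimal partial rigidity]{Optimal partial rigidity for degenerate CR embeddings into spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a smooth CR embedding of a strictly pseudoconvex hypersurface $M\subset\bC^{n+1}$ into a sphere, and let $d$ be the total rank of its CR second fundamental form and the covariant derivatives of this form. The smallest complex plane containing $f(M)$ has dimension $n+d+e+1$, where $e\ge0$ is called the defect. Ebenfelt estimated the defect under hypotheses that force $e<n$. We remove these hypotheses and determine, for all $n$ and $e$, the smallest rank that is compatible with defect $e$. More generally, whatever upper bounds are imposed on the ranks of the individual derivatives, the largest defect is attained by a monomial mapping between spheres. We also show that the smallest rank forces the source to be locally spherical and the mapping to be rational of the least possible degree. For $e<n$ we find the sharp estimate for nonspherical sources, which improves Ebenfelt's theorem within its own range.
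\end{abstract}

\maketitle

\section{Introduction}

The unit sphere $\bS^N\subset\bC^{N+1}$, where the superscript is the CR dimension, is the flat object of strictly pseudoconvex CR geometry \cite{CM74}. Much work has gone into describing how a given hypersurface can be embedded in it. In low codimension there is little freedom. A smooth CR embedding of a piece of $\bS^n$ into $\bS^N$ with $N<2n$ is linear up to automorphisms (\cite{We79}, \cite{Fa86}, \cite{Hu99}), and Ebenfelt, Huang and Zaitsev \cite{EHZ04} proved a rigidity theorem of the same kind for general strictly pseudoconvex sources. In higher codimension one asks instead for \emph{partial rigidity}, meaning that the image lies in a complex plane of controlled dimension. The best known statement of this type is the Gap Conjecture of Huang, Ji and Yin \cite{HJY09}. Ebenfelt \cite{Eb17} used his partial rigidity theorem \cite{Eb13} to reduce it to a conjecture on Hermitian sums of squares, for which a proof is given in the recent preprint \cite{WYZ26}. Our subject is the partial rigidity theorem itself. It applies to every source, but only in a restricted range of ranks. We shall find its optimal form in all ranks and study the extremal mappings.

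Throughout, $M\subset\bC^{n+1}$, $n\ge1$, is a smooth, connected, strictly pseudoconvex hypersurface, and $f\colon M\to\bS^N$ is a nonconstant smooth CR mapping. In particular, $f$ is an immersion. Let $L_1,\dots,L_n$ be a local basis of the $(1,0)$-vector fields on $M$. As in \cite{La01} and \cite{Eb13}, put
\[
d_l(p):=\dim\Span\{L^Jf(p)\colon |J|\le l\}-(n+1),\qquad l\ge1.
\]
Then $d_1=0$, and $d_l$ is the joint rank of the CR second fundamental form and its covariant $(1,0)$-derivatives of order at most $l-2$; see \cite{EHZ04}. Fix a nonempty connected open set $U\subset M$ on which all the $d_l$ are constant. We call $d:=\max_l d_l$ the \emph{rank} of $f$, let $l_0\ge1$ be the first index with $d_{l_0}=d$, and write $h_l:=d_l-d_{l-1}$ for $l\ge2$. The \emph{defect} $e\ge0$ is defined by the requirement that the smallest affine complex plane containing $f(M)$ have dimension $n+d+e+1$.

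By \cite[Theorem 2.2]{EHZ04}, $e=0$ when $d<n$. Ebenfelt's theorem \cite[Theorem 1.1]{Eb13} says that $e\le k$ whenever there are integers $0\le k_l\le n-1$ with
\begin{equation}\label{old}
h_l<\sum_{j=0}^{k_l}(n-j)\quad(2\le l\le l_0),\qquad k:=\sum_{l=2}^{l_0}k_l<n.
\end{equation}
To go beyond \eqref{old}, recall that for fixed $m\ge1$ every positive integer $u$ has a unique \emph{Macaulay representation}
\begin{equation}\label{rep}
u=\sum_{i=s}^m\binom{a_i}{i},\qquad a_m>\dots>a_s\ge s\ge1.
\end{equation}
We set
\[
\kappa_m(u):=\sum_{i=s}^m\binom{a_i}{i+1},\qquad \kappa_m(0):=0,
\]
where $\binom ab=0$ for $a<b$. Our main result has no restriction on the ranks.

\begin{Thm}\label{main}
Let $M\subset\bC^{n+1}$ be a smooth, connected, strictly pseudoconvex hypersurface and $f\colon M\to\bS^N$ a nonconstant smooth CR mapping. Then
\begin{equation}\label{total}
e\le\kappa_n(n+d+1)-1,
\end{equation}
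that is, $f(M)$ lies in a complex plane of dimension $n+d+\kappa_n(n+d+1)$. If $n\ge2$, then also
\begin{equation}\label{levels}
e\le\sum_{l=2}^{l_0}\kappa_{n-1}(h_l).
\end{equation}
For every $n\ge1$ and $d\ge0$, the right side of \eqref{total} is the defect of a monomial mapping of $\bS^n$ of rank at most $d$.
\end{Thm}

For $0\le t\le m$, one reads off from \eqref{rep} that
\begin{equation}\label{small}
\kappa_m(u)=t\iff\sum_{j=0}^{t-1}(m+1-j)\le u<\sum_{j=0}^{t}(m+1-j).
\end{equation}
The first condition in \eqref{old} therefore says that $\kappa_{n-1}(h_l)\le k_l$. Thus \eqref{levels} contains Ebenfelt's theorem, shows that the condition $k<n$ is superfluous, and covers the ranks $h_l\ge n(n+1)/2$ for which no $k_l$ exists.

Let $\delta_n(e)$ be the least $d\ge0$ with $\kappa_n(n+d+1)>e$. Then \eqref{total} reads $d\ge\delta_n(e)$, and equality occurs for every $n$ and $e$ (Section \ref{examples}). For small $e$,
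\begin{equation}\label{delta}
\delta_n(e)=ne-\binom e2,\qquad 0\le e\le n+1,
\end{equation}
while for fixed $n$ and large $d$ the bound \eqref{total} grows like $d^{1+1/n}$.

When $M$ is a sphere, \eqref{total} is not new. The Segre varieties are then hyperplanes, and the estimate follows from the hyperplane restriction theorem of Gao and Ng \cite{GN24}, which rests on Green's theorem \cite{Gr89}. That argument is not available for a general $M$, whose Segre varieties are curved and, in the smooth category, only formal.

We can also give the best estimate under arbitrary bounds on the individual $h_l$. Call a finite, nonempty set $K$ of monomials in $z_1,\dots,z_n,w$ \emph{admissible} if it contains all divisors of its elements, and if $z_\alpha\mu/w\in K$ for all $\alpha$ whenever $\mu\in K$ is divisible by $w$. Let $h_l(K)$ be the number of monomials of degree $l$ of the form $z_\alpha\mu$, where $\mu\in K$ is not divisible by $w$.

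\begin{Thm}\label{compare}
Fix $n\ge1$ and nonnegative integers $b_2,b_3,\dots$, almost all zero. Among all $M$ and $f$ as in Theorem \ref{main} with $h_l\le b_l$ for every $l\ge2$, the largest defect is
\[
\max\{|K|-1\colon K\text{ is admissible and }h_l(K)\le b_l\text{ for all }l\ge2\}.
\]
It is attained by a monomial mapping of $\bS^n$.
\end{Thm}

The next two theorems show that sphericity of the extremal examples is forced. If $U$ is locally spherical, then $f$ is rational in every spherical chart \cite{Fo89} and extends to the whole sphere \cite{CS90}. We write $\deg f$ for its degree in lowest terms.

\begin{Thm}\label{extremal}
If $d=\delta_n(e)$, then $U$ is locally spherical and $\deg f=l_0$. Moreover, $l_0$ is the least integer with $n+d+1\le\binom{n+l_0}{n}$.
\end{Thm}

\begin{Thm}\label{near}
Suppose that $1\le e\le n-1$.
\begin{enumerate}
\item[(i)] If $U$ is not locally spherical, then $d\ge\delta_n(e)+e$.
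\item[(ii)] If $U$ is locally spherical and $\deg f\ge3$, then $d\ge\delta_n(e)+e-1$.
\item[(iii)] In the remaining case $\deg f=2$, and $d=\delta_n(j)$ for some $j\le n+1$.
\end{enumerate}
The estimate in {\rm(i)} is sharp for all such $e$, and that in {\rm(ii)} for $e\ge2$.
\end{Thm}

\begin{Ex}
D'Angelo's mappings \cite{DA88}
\[
(z,w)\mapsto\big(z,\ w\cos t,\ zw\sin t,\ w^2\sin t\big),\qquad 0<t<\pi/2,
\]
have $d=n$ and $e=1$. They are used in \cite{Eb13} to show that a defect can occur. By Theorem \ref{extremal}, every mapping with $d=n$ and positive defect is, in a spherical chart, a quadratic mapping of the sphere.
\end{Ex}

\begin{Ex}\label{gapex}
Let $n\ge5$, $l_0=2$ and $d=3n-2$. Ebenfelt's theorem gives $e\le3$. Since $d=\delta_n(3)+1<\delta_n(4)$, Theorem \ref{near} gives $e\le2$. In the same way, $e\le k-1$ whenever $k\le n-1$ and
\[
\delta_n(k)<d<\min\{\delta_n(k)+k-1,\ \delta_n(k+1)\}.
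\]
\end{Ex}

\begin{Rem}
Example \ref{gapex} shows that ``rank at most $d$'' cannot be replaced by ``rank $d$'' at the end of Theorem \ref{main}. We do not determine all pairs $(d,e)$ that occur. For nonspherical $U$ and $e\ge n$ we prove only $d>\delta_n(e)$, and do not claim that this is sharp.
\end{Rem}

The proofs use neither the Gauss equation nor the Codazzi equations. We filter the derivatives of $f$ by their transversal order and show that the relations among them form a chain of ideals, each containing the partial derivatives of the preceding one. Macaulay's theorem then applies. Estimates of Macaulay and Green have been used in CR geometry in \cite{GLV14}, \cite{GH15}, \cite{GN24} and \cite{WYZ26}. The last of these also filters a space of polynomials by the order of vanishing along a moving hyperplane. Differentiating a moving family of subvarieties is a classical device in projective geometry; see \cite{PR13} for bounds with rigid extremal cases in that setting.

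\section{Preliminaries}

\subsection{Vector fields}
We use two standard facts from \cite{BER99}. A CR function on $M$ that vanishes on a nonempty open set vanishes identically, and the Taylor series of a smooth CR function is a formal holomorphic power series.

Locally, choose holomorphic coordinates $(z,w)\in\bC^n\times\bC$ and a defining function $\rho$ of $M$ with $\rho_w\ne0$, and put
\[
L_\alpha=\frac{\partial}{\partial z_\alpha}-\frac{\rho_{z_\alpha}}{\rho_w}\frac{\partial}{\partial w},\qquad
T=\frac{\partial}{\partial w}-\frac{\rho_w}{\rho_{\bar w}}\frac{\partial}{\partial\bar w}.
\]
The fields $L_\alpha,\bar L_\alpha,T$ form a frame of $\bC TM$. Their brackets annihilate $z$ and $\bar z$, so they are multiples of $T$. Evaluating them on $w$ or $\bar w$ gives
\begin{equation}\label{brackets}
[L_\alpha,L_\beta]=[\bar L_\beta,T]=0,\qquad [T,L_\alpha]=c_\alpha T,\qquad [\bar L_\beta,L_\alpha]=g_{\alpha\bar\beta}T,
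\end{equation}
with smooth coefficients. The matrix $(g_{\alpha\bar\beta})$ is a nonzero multiple of the Levi matrix, so it is invertible.

Put $F:=(1,f)\colon M\to\bC^{N+2}$. Then
\begin{equation}\label{spanF}
\dim\Span F(M)=n+d+e+2.
\end{equation}
Applying $L^J$ to $\|f\|^2=1$ shows that every $L^JF(p)$ lies in the hyperplane $\Pi_p=\{(t,Z)\colon t=\langle Z,f(p)\rangle\}$. This hyperplane projects isomorphically onto $\bC^{N+1}$. Hence
\begin{equation}\label{jets}
\dim\Span\{L^JF(p)\colon|J|\le l\}=n+1+d_l,\qquad l\ge1,\ p\in U.
\end{equation}
Since $F(q)\in\Pi_p$ only if $f(q)=f(p)$, we also see that $e\ge0$.

\subsection{The theorems of Macaulay and Gotzmann}
For a finite set $A$ of monomials in $z_1,\dots,z_m$, and for a linear subspace $W\subset\bC[[z_1,\dots,z_m]]$, write
\[
A^+:=A\cup z_1A\cup\dots\cup z_mA,\qquad W^+:=W+z_1W+\dots+z_mW.
\]
For $u$ as in \eqref{rep}, write
\[
u^+:=\sum_{i=s}^m\binom{a_i+1}{i},\qquad u^-:=\sum_{i=s}^m\binom{a_i-1}{i},\qquad 0^\pm:=0.
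\]
Unless another value is specified, $m=n$. The functions $u\mapsto u^\pm$ are nondecreasing (see \cite[Section 4.2]{BH98}), and the definitions give
\begin{equation}\label{pm}
(u^+)^-=u,\qquad (u^-)^+\le u,\qquad \kappa_m(u)=u^-+\kappa_m(u^-).
\end{equation}
In particular, $\kappa_m$ is nondecreasing.

List the monomials by increasing degree, and within each degree lexicographically, beginning with the power of $z_1$. Let $\Lambda(u)$ consist of the first $u$ of them. It contains the $\binom{a_m}m$ monomials of degree at most $a_m-m$. On setting $z_1=1$, its remaining elements become the corresponding set for $u-\binom{a_m}m$ in $m-1$ variables. Induction on $m$ therefore gives
\begin{equation}\label{lex}
\Lambda(u)^+=\Lambda(u^+).
\end{equation}
Homogenization turns $\Lambda(u)$ into a lexicographic segment in $m+1$ variables. So the two classical theorems that we need take the following form (see \cite[Chapter 4]{BH98}).

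\begin{Thm}[Macaulay \cite{Ma27}, Gotzmann \cite{Go78}]\label{MG}
\mbox{}
\begin{enumerate}
\item[(a)] Every finite set $A$ of monomials in $m$ variables satisfies $|A^+|\ge|A|^+$.
\item[(b)] Let $S_t$ be the space of forms of degree $t$ in $m+1$ variables, and let $W\subset S_r$ have dimension $u$ as in \eqref{rep}. If $\dim S_1W=u^+$, then $\dim S_tW=\sum_i\binom{a_i+t}{i}$ for all $t\ge0$.
\end{enumerate}
\end{Thm}

\begin{Lem}\label{chain}
If nonnegative integers $u_0,u_1,\dots$ satisfy $u_{j+1}^+\le u_j$ for all $j$, then $\sum_{j\ge1}u_j\le\kappa_m(u_0)$.
\end{Lem}

\begin{proof}
We have $u_{j+1}=(u_{j+1}^+)^-\le u_j^-$. Now iterate the last identity in \eqref{pm}.
\end{proof}

\subsection{Initial monomials}\label{initial}
Given a subset of the variables, we may order monomials first by their degree in these variables, next by total degree, and last lexicographically. For such an order, let $\ini(v)$ be the least monomial occurring in a nonzero power series $v$. Then $\ini(vv')=\ini(v)\ini(v')$. For a finite dimensional space $W$, the set $\ini(W)$ of initial monomials has exactly $\dim W$ elements, and $\ini(W)^+\subset\ini(W^+)$. In particular,
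\begin{equation}\label{growth}
\dim W^+\ge|\ini(W)^+|\ge(\dim W)^+.
\end{equation}

\section{Partial rigidity in all ranks}\label{proof}

\subsection{Some commutation identities}
For $j\ge0$ and $l\in\mathbb Z$, let $\cE^j_l$ be the module over the smooth functions generated by the mappings
\[
L^IT^iF,\qquad\text{where either }i<j,\text{ or }i=j\text{ and }|I|\le l.
\]
Put $\cE^j=\bigcup_l\cE^j_l$ and $\cE^{-1}=0$, so that $\cE^j_l=\cE^{j-1}$ for $l<0$. Let $E^j_l(p)$ and $E^j(p)$ be the corresponding spaces of values at $p$.

By \eqref{brackets}, each $T^jF$ is CR. We commute $T$ or $\bar L_\beta$ past the factors of $L^I$ and obtain, for $|I|=l$,
\begin{equation}\label{comm}
\begin{aligned}
TL^IT^jF&\equiv L^IT^{j+1}F&&\bmod\cE^{j+1}_{l-1},\\
\bar L_\beta L^IT^jF&\equiv\sum_\alpha g_{\alpha\bar\beta}I_\alpha L^{I-\epsilon_\alpha}T^{j+1}F&&\bmod\cE^{j+1}_{l-2},
\end{aligned}
\end{equation}
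where $\epsilon_\alpha$ is the $\alpha$th unit multi-index. Consequently, for all $j$ and $l$,
\begin{equation}\label{rules}
L_\alpha\cE^j_l\subset\cE^j_{l+1},\qquad T\cE^j_l\subset\cE^{j+1}_l,\qquad \bar L_\beta\cE^j_l\subset\cE^{j+1}_{l-1}.
\end{equation}

Call $p\in U$ \emph{regular} if all the $E^j_l$ have constant dimension in a common neighborhood of $p$. There they are smooth vector bundles, whose local sections are the elements of $\cE^j_l$.

Regular points are dense in $U$. Indeed, by semicontinuity every nonempty open set contains one on which the finitely many spaces $E^j_l$ with $j,l\le N+2$ have constant dimension. For each such $j$ there is then an $l$ with $0\le l\le N+2$ and $E^j_l=E^j_{l-1}$. Applying the $L_\alpha$ shows that $E^j=E^j_{l-1}$. Likewise $E^j=E^{j-1}$ for some $j\le N+2$, and applying $T$ shows that $E^i=E^{j-1}$ for all $i\ge j$.

\begin{Pro}\label{key}
For each regular point $p$ there are finite sets $B_0,B_1,\dots$ of monomials in $z_1,\dots,z_n$ such that:
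\begin{enumerate}
\item[(a)] $B_j$ contains $\dim E^j_l(p)/E^j_{l-1}(p)$ monomials of degree $l$;
\item[(b)] $B_j$ contains all divisors of its elements, and $B_{j+1}^+\subset B_j$;
\item[(c)] $|B_0|=n+d+1$ and $\sum_{j\ge1}|B_j|=e+1$.
\end{enumerate}
\end{Pro}

\begin{proof}
Let $\fa^j_l$ be the space of homogeneous polynomials $P(z)$ of degree $l$ with $P(L)T^jF(p)\in E^j_{l-1}(p)$. It is the kernel of a surjection onto $E^j_l(p)/E^j_{l-1}(p)$. We claim that
\begin{equation}\label{ideals}
P\in\fa^j_l\quad\Longrightarrow\quad z_\alpha P\in\fa^j_{l+1},\quad P\in\fa^{j+1}_l,\quad \frac{\partial P}{\partial z_\alpha}\in\fa^{j+1}_{l-1}.
\end{equation}
Since the ranks are constant near $p$, the coefficients of $P$ extend to smooth functions $a_I$ such that
\[
\sigma:=\sum_{|I|=l}a_IL^IT^jF\in\cE^j_{l-1}.
\]
We differentiate $\sigma$ and evaluate at $p$. The terms in which a coefficient $a_I$ is differentiated belong to $\cE^j_l$, which is contained in every $\cE^{j+1}_{l'}$. By \eqref{comm} and \eqref{rules}, the fields $L_\alpha$, $T$ and $\bar L_\beta$ give, respectively,
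\begin{gather*}
L_\alpha P(L)T^jF(p)\in E^j_l(p),\qquad P(L)T^{j+1}F(p)\in E^{j+1}_{l-1}(p),\\
\sum_\alpha g_{\alpha\bar\beta}(p)\frac{\partial P}{\partial z_\alpha}(L)\,T^{j+1}F(p)\in E^{j+1}_{l-2}(p).
\end{gather*}
Since $(g_{\alpha\bar\beta})$ is invertible, \eqref{ideals} follows.

Thus $\fa^j:=\bigoplus_l\fa^j_l$ is a homogeneous ideal. Let $B_j$ be the set of monomials that are not lexicographic leading monomials of elements of $\fa^j$. Then (a) holds, and $B_j$ contains the divisors of its elements. Also $B_{j+1}\subset B_j$, because $\fa^j\subset\fa^{j+1}$. If $z_\alpha\mu$ is the leading monomial of $P\in\fa^j$, then $\mu$ is the leading monomial of $\partial P/\partial z_\alpha\in\fa^{j+1}$. Hence $\mu\in B_{j+1}$ implies $z_\alpha\mu\in B_j$. This proves (b).

The first equality in (c) is \eqref{jets}. By \eqref{rules}, the bundle $E^\infty=\bigcup_jE^j$ is preserved by differentiation in every direction. It is therefore a constant subspace on a connected neighborhood $U'$ of $p$. It contains $F(U')$ and is spanned by derivatives of $F$, so it equals $\Span F(U')$. By unique continuation this is $\Span F(M)$. Now \eqref{spanF} gives $\sum_{j\ge0}|B_j|=n+d+e+2$.
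\end{proof}

\subsection{Proof of the estimates in Theorem \ref{main}}
Fix a regular point and put $u_j:=|B_j|$. Proposition \ref{key}(b) and Theorem \ref{MG}(a) give $u_{j+1}^+\le u_j$. By Lemma \ref{chain},
\[
e+1=\sum_{j\ge1}u_j\le\kappa_n(u_0)=\kappa_n(n+d+1),
\]
which is \eqref{total}.

Now let $n\ge2$, and let $u_{j,l}$ be the number of monomials of degree $l$ in $B_j$. Setting $z_1=1$ is injective on monomials of a fixed degree. Hence Theorem \ref{MG}(a) with $m=n-1$ gives $u_{j+1,l-1}^+\le u_{j,l}$. By Lemma \ref{chain},
\[
\sum_{j=1}^lu_{j,l-j}\le\kappa_{n-1}(u_{0,l})=\kappa_{n-1}(h_l),\qquad l\ge2.
\]
The sum of the left sides over $l\ge2$ is $e+1-u_{1,0}$, and $u_{1,0}\le1$. This proves \eqref{levels}. The last assertion of the theorem is proved in Section \ref{examples}.\qed

\begin{Rem}
The target enters this argument only through \eqref{spanF} and \eqref{jets}, and the Levi form need only be invertible. So let $F$ be any smooth vector valued CR mapping on a connected Levi nondegenerate hypersurface of CR dimension $n$. If the $L^JF$ span at most $u$ dimensions at each point of some nonempty open set, then the image of $F$ spans at most $u+\kappa_n(u)$ dimensions. This covers mappings into hyperquadrics of any signature; compare \cite{ES10}.
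\end{Rem}

\section{Extremal and almost extremal mappings}

\subsection{A second order identity}
Fix a regular point $p$, and keep the notation $u_j=|B_j|$. By \cite{CM74}, there are formal holomorphic coordinates centered at $p$ in which $M$ is given by
\[
\im w=\|z\|^2+\sum_{a,b\ge2}\phi_{ab}(z,\bar z,\re w),
\]
where $\phi_{ab}$ has bidegree $(a,b)$ in $(z,\bar z)$ and $\phi_{22}$ is harmonic in $z$. If $n=1$, then $\phi_{22}=\phi_{32}=0$. The point $p$ is \emph{umbilical} if $\phi_{22}(z,\bar z,0)\equiv0$ in the case $n\ge2$, and if $\phi_{42}(z,\bar z,0)\equiv0$ in the case $n=1$. This is the vanishing of the curvature at $p$. The umbilical points thus form a closed set, and an open set of umbilical points is locally spherical.

Write $\zeta=(\chi,\tau)$ in place of $(\bar z,\bar w)$. Solving for $w$ gives
\begin{equation}\label{Phi}
w=\Phi(z,\zeta)=\ell(z,\zeta)+2iC(z,\chi)+O(|\zeta|^3),
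\end{equation}
where
\[
\ell(z,\zeta)=\tau+2i\,z\cdot\chi,\qquad C(z,\chi)=\sum_{a\ge2}\phi_{a2}(z,\chi,0).
\]
Let $V\subset\bC[[z,w]]$ be the span of the Taylor series of the components of $F$, and put
\[
W_0:=\{v(z,0)\colon v\in V\},\qquad W_1:=\{v_w(z,0)\colon v\in V,\ v(z,0)\equiv0\}.
\]

\begin{Lem}\label{second}
We have $\dim W_0=u_0$ and $\dim W_1=u_1$, and $W_1$ contains a series with nonzero constant term. Moreover:
\begin{enumerate}
\item[(a)] $W_1^+\subset W_0$;
\item[(b)] for each $\psi\in W_1$ there is a series $R_1(z,\zeta)$, linear in $\zeta$, such that
\[
C(z,\chi)\psi(z)+\ell(z,\zeta)R_1(z,\zeta)
\]
is a quadratic form in $\zeta$ with coefficients in $W_0$.
\end{enumerate}
\end{Lem}

\begin{proof}
By \eqref{rules}, $E^0(p)$ is spanned by the vectors $X_1\cdots X_rF(p)$ in which all the fields $X_i$ are of type $(1,0)$. Similarly, $E^1(p)$ is spanned by those in which at most one $X_i$ is arbitrary. These spaces can therefore be computed in any holomorphic coordinates and, by truncation, in formal ones. Since $\Phi(z,0)=0$, in the present coordinates
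\[
L^IT^jF(p)=\partial_z^I\partial_w^jF(0).
\]
Hence $\dim W_0=\dim E^0(p)$ and $\dim W_0+\dim W_1=\dim E^1(p)$. Since $e\ge0$, Proposition \ref{key} gives $1\in B_1$. So $E^0(p)$ does not contain all first derivatives of $F$, which means that $F_w(0)\notin E^0(p)$. This gives the element of $W_1$ with nonzero constant term.

Let $\psi\in W_1$. Then $\psi=c_0\cdot F_w(z,0)$ for a covector $c_0$ annihilating $E^0(p)$. Choose $N+2-u_0$ components that serve as coordinates on the annihilator of $E^0(p)$. Extend $c_0$ to a section $c$ of the annihilator of $E^0$ by keeping these components constant. Since the $L_\alpha$ preserve $E^0$, the section $L_\alpha c$ also annihilates $E^0$. Its chosen components vanish, so $L_\alpha c=0$.

Thus $\bar c$ is CR, and the Taylor series of $c$ is a series $c(\zeta)$. The identity $c\cdot F=0$ on $M$ yields a formal factorization
\[
c(\zeta)\cdot F(z,w)=(w-\Phi(z,\zeta))R(z,w,\zeta),\qquad R(z,0,0)=\psi(z).
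\]
Setting $w=0$, we see that all Taylor coefficients of $\Phi(z,\zeta)R(z,0,\zeta)$ with respect to $\zeta$ belong to $W_0$. By \eqref{Phi}, the terms of degree one give (a), and those of degree two give (b).
\end{proof}

We also need the following elementary count.

\begin{Lem}\label{count}
Let $1\le e\le n-1$, and let $A$ be a set of $e+1$ monomials in $n$ variables with $1\in A$. Then $|A^+|\ge n+1+\delta_n(e)$. If $A$ contains a monomial of degree at least $2$, then $|A^+|\ge n+1+\delta_n(e)+e-1$.
\end{Lem}

\begin{proof}
Let $A$ contain $a_l$ monomials of degree $l\ge1$, so that $\sum a_l=e$. Two distinct monomials of degree $l$ have at most one common multiple of degree $l+1$. Counting $A^+$ in degrees $0$, $1$ and $l+1$, we get
\[
|A^+|\ge n+1+ne-\sum_{l\ge1}\binom{a_l}2.
\]
With \eqref{delta}, this gives the first estimate. If at least two of the $a_l$ are nonzero, then $\sum\binom{a_l}2\le\binom e2-(e-1)$. If only one is nonzero and its index $l$ is at least $2$, then the $e$ elements of $A$ of degree $l$ have not been counted. Either way the second estimate follows.
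\end{proof}

Note that
\begin{equation}\label{u1}
u_1=e+1\qquad\text{if }e\le n-1,
\end{equation}
because $u_2\ge1$ would force $u_1\ge n+1$.

\begin{Pro}\label{curved}
If the regular point $p$ is not umbilical, then $u_0>u_1^+$. If in addition $1\le e\le n-1$, then $d\ge\delta_n(e)+e$.
\end{Pro}

\begin{proof}
Suppose first that $n\ge2$. A nonzero harmonic polynomial is not divisible by $\|z\|^2$, so $\phi_{22}(z,\chi,0)$ is not divisible by the irreducible polynomial $z\cdot\chi$. Hence, for generic $\chi$, the quadric $\phi_{22}(\cdot,\chi,0)$ does not vanish identically on the hyperplane $z\cdot\chi=0$. Fix such a $\chi$. If $e\le n-1$, we also require that $z\cdot\chi$ not be the linear part of an element of $W_1$ vanishing at $0$. This is again a generic condition, since by \eqref{u1} these linear parts form a space of dimension at most $e<n$.

Change the variables $z$ linearly so that $z\cdot\chi=z_n$. Order the monomials as in Section \ref{initial}, first by the exponent of $z_n$. Let $A=\ini(W_1)$, and let $A'$ consist of the elements of $A$ that are not divisible by $z_n$. Then $1\in A'$. The monomial $\mu=\ini C(\cdot,\chi)$ has degree $2$ and is not divisible by $z_n$. Lemma \ref{second}(b), with $\tau=0$, shows that for each $\psi\in W_1$ some element of $W_0$ is congruent to $C(\cdot,\chi)\psi$ modulo $z_n$. Together with Lemma \ref{second}(a), this gives
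\[
\ini(W_0)\supset A^+\cup\mu A'.
\]
Let $r$ be the largest degree occurring in $A'$, and let $t\ge1$ be the number of elements of $A'$ of that degree. The elements of $A^+$ not divisible by $z_n$ have degree at most $r+1$, whereas $\mu A'$ has $t$ elements of degree $r+2$. Therefore
\begin{equation}\label{extra}
u_0\ge|A^+|+t>u_1^+.
\end{equation}

Now let $1\le e\le n-1$. If $A$ contains a monomial of degree at least $2$, then \eqref{extra} and Lemma \ref{count} give $d\ge\delta_n(e)+e$. Otherwise $A$ consists of $1$ and $e$ of the variables. A series with initial monomial $z_n$ is a unit times $z_n$, so $z_n\notin A$ by the choice of $\chi$. Thus $t=e$, and the same estimate follows.

It remains to treat $n=1$, where $u_1^+=u_1+1$. Suppose that $u_0=u_1+1$. Then $W_0=W_1^+$ by \eqref{growth}. We use the following fact: if $W\subset\bC[[z]]$ has dimension $r+1$ and $\dim W^+=r+2$, then $W=\gamma\,\bC[z]_{\le r}$ for some series $\gamma$. This is trivial for $r=0$. For $r\ge1$, the space $W'=\{v\in W\colon zv\in W\}$ has dimension $r$. Since $(W')^+\subset W$, \eqref{growth} gives $(W')^+=W$, and induction applies.

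Thus $W_1=\gamma\,\bC[z]_{\le r}$ and $W_0=\gamma\,\bC[z]_{\le r+1}$. In Lemma \ref{second}(b), take $\psi=\gamma z^r$ and substitute $\chi=1$, $\tau=-2iz$, so that $\ell=0$. It follows that $z^rC(z,1)$ is a polynomial of degree at most $r+3$. But $C(z,1)=O(z^4)$. Hence $C=0$, and $p$ is umbilical, a contradiction.
\end{proof}

\subsection{Spherical sources}\label{spherical}
Suppose that $U$ is locally spherical. Passing to a chart changes none of $d_l$, $d$ and $e$, so we may assume that $U$ is an open piece of $\bS^n$. Write $f$ in homogeneous coordinates as $P=[P_0:\dots:P_{N+1}]$, where the $P_j$ are forms of degree $D=\deg f$ without common factor.

The complex tangent hyperplanes at the points of an open piece of the sphere are Zariski dense among all hyperplanes. We can therefore choose a regular point $p$, with $P_0(p)\ne0$, whose tangent hyperplane $H\cong\bP^n$ contains no component of the common zero set of the $P_j$. As normal coordinates at $p$ we use a Cayley transform, so that $H=\{w=0\}$. After multiplying by the unit $P_0$ and homogenizing, we may regard $W_0$ and $W_1$ as spaces of forms on $H$. In the notation of Theorem \ref{MG},
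\begin{equation}\label{forms}
W_1\subset S_{D-1},\qquad S_1W_1\subset W_0\subset S_D,
\end{equation}
and $W_0$ has no common factor.

\subsection{Proof of Theorem \ref{extremal}}
Let $d=\delta_n(e)$. Then $\kappa_n(n+d)\le e$; for $d=0$ this holds because $\kappa_n(n)=0$. If $u_1^+\le u_0-1$ at some regular point, then Lemma \ref{chain}, applied to $u_0-1,u_1,u_2,\dots$, would give $e+1\le\kappa_n(n+d)$. Hence $u_0=u_1^+$ at every regular point. By Proposition \ref{curved} all regular points are umbilical. They are dense, so $U$ is locally spherical.

We are now in the situation of Section \ref{spherical}. By \eqref{growth} and \eqref{forms}, $W_0=S_1W_1$, and Theorem \ref{MG}(b) applies to $W_1$. Suppose that $u_0\le\binom{n+D-1}n$. By the monotonicity of $u\mapsto u^+$, we then have
\[
\dim S_tW_0\le\binom{n+D-1+t}{n}\qquad\text{for all }t\ge0.
\]
So $S_tW_0$ has codimension at least $\binom{n+D-1+t}{n-1}$ in $S_{D+t}$. This is impossible for large $t$, because the common zero set of $W_0$ in $\bP^n$ has dimension at most $n-2$. Consequently
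\[
\binom{n+D-1}{n}<u_0\le\binom{n+l_0}{n},
\]
where the second inequality follows from \eqref{jets}. Thus $D\le l_0$. On the other hand, no nonzero form of degree $D$ vanishes at $p$ to order greater than $D$, so $l_0\le D$. Hence $D=l_0$, and the last display gives the stated value of $l_0$.\qed

\subsection{Proof of the estimates in Theorem \ref{near}}
If $U$ is not locally spherical, it contains a regular point that is not umbilical. So (i) follows from Proposition \ref{curved}.

For (ii), we work in the setting of Section \ref{spherical}. We assume that
\begin{equation}\label{assume}
d<\delta_n(e)+e-1
\end{equation}
and show that $D=2$. Write $W_1=\gamma W$, where $W\subset S_r$ has no common factor. By \eqref{u1}, $\dim W=e+1\ge2$, so $r\ge1$.

Suppose that $r\ge2$. Choose a line $\lambda\subset H$ that misses the common zero set of $W$. Two general elements of $W$ define a mapping $\lambda\to\bP^1$ of degree $r$, which has a critical point. Take affine coordinates on $H$ centered at that point, with $\lambda$ as the $z_1$-axis. Order the monomials first by their degree in $z_2,\dots,z_n$. Then $\ini(W)$ contains $1$ and a power $z_1^j$ with $j\ge2$. By \eqref{growth} and Lemma \ref{count},
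\[
n+1+d=u_0\ge\dim S_1W\ge n+1+\delta_n(e)+e-1,
\]
contrary to \eqref{assume}. Hence $r=1$.

Next suppose that $\gamma$ is not constant, and let $X\subset H$ be an irreducible component of its zero set. The subspace $\gamma S_1W$ of $W_0$ vanishes on $X$, and its dimension is at least $(e+1)^+=n+1+\delta_n(e)$. By \eqref{assume}, the restriction of $W_0$ to $X$ has dimension less than $e-1<n$. It is not zero, since $W_0$ has no common factor. Thus $P$ maps a dense open subset of the $(n-1)$-dimensional variety $X$ into a projective space of smaller dimension, and so has an infinite fiber.

However, $P$ has finite fibers wherever it is defined. To see this, let $[\cdot,\cdot]$ denote the Lorentzian Hermitian forms defining the two spheres. By polarization, $[x,y]$ divides $[P(x),P(y)]$. The span of the values of $P$ contains two independent null vectors, so it is nondegenerate. Hence, for a nonzero value $b$ of $P$, the polynomial $[b,P(y)]$ in $\bar y$ is nonzero. It has the linear factor $[x,y]$ for every $x$ in the fiber over $b$, so this fiber is finite. We conclude that $\gamma$ is constant and $D=r+1=2$. This proves (ii).

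A mapping of degree one has $e=0$, so only $D=2$ remains for (iii). Write $Z=(z,w)$. By Lebl's classification \cite{Le11}, $f$ is equivalent under automorphisms of the two spheres to a mapping whose nonzero components are among
\[
\sqrt{t_i}\,Z_i,\qquad\sqrt{1-t_i}\,Z_i^2,\qquad\sqrt{2-t_i-t_j}\,Z_iZ_j\quad(i<j),
\]
all of which occur, with $0\le t_i\le1$. Let $I=\{i\colon t_i<1\}$. On a generic hyperplane $\sum b_jZ_j=1$ we have $Z_i=\sum_jb_jZ_iZ_j$. Hence the restrictions of $1$ and of these components span $(\Span\{1,Z_i\colon i\in I\})^+$. By \eqref{delta}, this space has dimension $n+1+\delta_n(|I|)$. So $d=\delta_n(|I|)$.\qed

\section{Examples showing that the estimates are sharp}\label{examples}

\subsection{Monomial mappings of the sphere}
The following construction is a form of D'Angelo's tensor product operation \cite{DA88}.

\begin{Pro}\label{model}
Let $K$ be admissible, and let $K_0$ be the set of its elements not divisible by $w$. There is a monomial mapping $f_K$ of $\bS^n$ into a sphere which, on $\{w\ne0\}$, has defect $|K|-1$, rank $|K_0^+|-n-1$, and $h_l=h_l(K)$ for all $l\ge2$.
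\end{Pro}

\begin{proof}
Write $Z=(z,w)$ and $\tilde K=K\cup\bigcup_iZ_iK$. By admissibility, $\tilde K$ is the disjoint union of $K_0^+$ and $wK$. Expand
\[
1+(\|Z\|^2-1)\sum_{\mu\in K}2^{-\deg\mu}|\mu|^2=\sum_{\nu\ne1}c_\nu|\nu|^2.
\]
Here $2^{\deg\nu}c_\nu$ is twice the number of indices $i$ with $\nu/Z_i\in K$, diminished by $1$ if $\nu\in K$. Since $K$ contains the divisors of its elements, $c_\nu>0$ for $\nu\in\tilde K\setminus\{1\}$, and $c_\nu=0$ for $\nu\notin\tilde K$. So
\[
f_K:=(\sqrt{c_\nu}\,\nu)_{\nu\in\tilde K\setminus\{1\}}
\]
maps $\bS^n$ into a sphere, and the image of $F=(1,f_K)$ spans $|K_0^+|+|K|$ dimensions.

At a point $p\in\bS^n$ with $w\ne0$, the vectors $L^JF(p)$ are the $z$-derivatives of the restriction of $F$ to the complex tangent hyperplane, which has the form $w=a+b\cdot z$. Let $w^j\nu\in wK$, with $\nu$ a monomial in $z$. By admissibility, $K_0$ contains the product of $\nu$ with any monomial in $z$ of degree less than $j$. Hence $(a+b\cdot z)^j\nu\in\Span K_0^+$, and the restricted components of $F$ span exactly $\Span K_0^+$. This space is invariant under translations, because $K_0^+$ contains the divisors of its elements. By \eqref{jets}, $n+1+d_l$ is therefore the number of elements of $K_0^+$ of degree at most $l$. This gives the rank and the $h_l$, and \eqref{spanF} gives the defect.
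\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Given $f$, let $B_j$ be as in Proposition \ref{key}, and put $K=\bigcup_{j\ge1}w^{j-1}B_j$. This set is admissible, and $|K|=e+1$. Since $K_0^+=B_1^+\subset B_0$, we have $h_l(K)\le h_l$. So the defect does not exceed the stated maximum. By Proposition \ref{model}, the maximum is attained.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
Given $d$, put $u_0=n+d+1$, $u_{j+1}=u_j^-$, and
\[
K=\bigcup_{j\ge1}w^{j-1}\Lambda(u_j).
\]
By \eqref{pm} and \eqref{lex}, $K$ is admissible, $|K|=\kappa_n(u_0)$ and $|K_0^+|\le u_0$. Hence $f_K$ has rank at most $d$ and defect $\kappa_n(n+d+1)-1$.
\end{proof}

An admissible set other than $\{1\}$ remains admissible if we delete an element of highest degree among those containing the highest power of $w$. Starting from the set above with $d=\delta_n(e)$, we thus obtain a mapping with defect exactly $e$ and rank at most $\delta_n(e)$. By \eqref{total}, its rank equals $\delta_n(e)$.

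Next, let $n-1\ge k_2\ge\dots\ge k_{l_0}\ge1$ and
\[
K=\{1\}\cup\{z_1^{l-2}z_i\colon 2\le l\le l_0,\ 1\le i\le k_l\}.
\]
Then $f_K$ has $h_l=\sum_{j=0}^{k_l-1}(n-j)$ and $e=\sum_lk_l$. So equality holds in \eqref{levels}, however large this sum is.

Finally, for $2\le e\le n-1$ take $K=\{1,z_1,\dots,z_{e-1},z_1^2\}$. The cubic mapping $f_K$ has defect $e$ and rank $\delta_n(e-1)+n=\delta_n(e)+e-1$. Hence Theorem \ref{near}(ii) is sharp.

\subsection{A nonspherical example}
Let $1\le e\le n-1$ and
\[
M=\{Z=(z,w)\in\bC^{n+1}\colon\|Z\|^2+|z_1|^4=1\}.
\]
The mapping $Z\mapsto(Z,z_1^2)$ sends $M$ into $\bS^{n+1}$ and sends no open piece of $M$ into a hyperplane. Since $n\ge2$, the linearity theorem quoted in the introduction shows that no open piece of $M$ is spherical. The polynomial
\[
1+\big(\|Z\|^2+|z_1|^4-1\big)\Big(1+\frac12\sum_{i=1}^e|z_i|^2\Big)
\]
is a combination, with positive coefficients, of the squared moduli of the monomials
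\[
Z_j,\qquad z_iZ_j,\qquad z_1^2z_i\qquad(1\le i\le e,\ 1\le j\le n+1).
\]
It therefore defines a monomial mapping $f$ of $M$ into a sphere. Together with $1$, there are $n+2+\delta_n(e)+2e$ of these monomials.

At a point $p\in M$ with $w\ne0$, the vectors $L^JF(p)$ are the $z$-derivatives of the restriction of $F$ to the Segre variety, which has the form $w=a+b\cdot z+cz_1^2$. On this variety the components of $F$ span the same space as those of the above monomials that do not involve $w$, together with $1$. This space has dimension $n+1+\delta_n(e)+e$. Hence $f$ has rank $\delta_n(e)+e$ and defect $e$. This shows that Theorem \ref{near}(i) is sharp and completes the proof of that theorem.

\end{document}
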